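\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{example}[Th]{Example}
\newcommand{\ext}{\mathcal{L}}

\title{Edge reversal and rational identities of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Summing $\prod (x_{w_i}-x_{w_{i+1}})^{-1}$ over the linear extensions $w$ of a directed graph gives Greene's rational function. Boussicault and F\'eray expressed its numerator as a sum over certain spanning trees of a rooted map. We prove their formula by one short induction, in which an edge is either deleted or reversed. Their chain factorization theorem then follows from a suitable choice of the map.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite directed graph, in which each edge $e$ goes from its origin $\alpha(e)$ to its end $\omega(e)$. A \emph{linear extension} of $G$ is a word $w=w_1\cdots w_n$ that lists every vertex once and puts $\alpha(e)$ before $\omega(e)$ for all $e$. Write $\ext(G)$ for the set of these words, attach a variable $x_v$ to each vertex, and put
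\[
\psi_w=\prod_{i=1}^{n-1}\frac{1}{x_{w_i}-x_{w_{i+1}}},\qquad X_e=x_{\alpha(e)}-x_{\omega(e)}.
\]
We study Greene's function $\Psi(G)$ and its numerator $N(G)$:
\[
\Psi(G)=\sum_{w\in\ext(G)}\psi_w,\qquad N(G)=\Psi(G)\prod_{e\in E_G}X_e .
\]

\subsection{Background}
Greene \cite{Gr} evaluated $\Psi$ on Hasse diagrams of strongly planar posets. For an arbitrary graph, Boussicault and F\'eray \cite[Section 6]{BF} showed that $N(G)$ is a generating polynomial of \emph{good} spanning trees, which are defined through Bernardi's tour of a tree in a rooted map \cite{Be}. Their proof starts from an inclusion--exclusion relation on cycles. It singles out two types of admissible cycles, turns the relation into a rewriting algorithm, takes the confluence of that algorithm from \cite{Fe1}, and finally extracts the coefficient of each tree.

Later approaches are geometric. Boussicault, F\'eray, Lascoux and Reiner \cite{BFLR} identified $\Psi$ with the Laplace transform of a root cone, and M\'esz\'aros \cite{Me} deduced a different tree expansion from dissections of root polytopes. Both papers also prove a gluing formula related to the factorization below. Good trees appear under the name of Jaeger trees in the work of K\'alm\'an and T\'othm\'er\'esz \cite{KT}. They prove that these trees dissect the root polytope when every cycle has equally many edges in its two directions. Together with \cite{BFLR}, this gives a second route to the formula of \cite{BF} for such graphs.

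\subsection{Main results}
The theorems below are the three main results of \cite{BF}. Our contribution is the proof of the central one, the spanning tree formula, and the deduction of the factorization from it.

\subsubsection{An inductive relation}
If $G\setminus e$ and $G^e$ are obtained by deleting and by reversing an edge $e$, then
\[
N(G)=X_e\,N(G\setminus e)+N(G^e).
\]
This restates the familiar splitting of linear extensions according to the order of two letters, which occurs in \cite[Section 4.1]{BF} and \cite[Section 3]{BFLR}. It takes the place of the relation on cycles. We include a short proof of that relation (Theorem \ref{th:cycle}), but never use it.

\subsubsection{The spanning tree formula}
Our main point is that the sum over good trees satisfies the same recurrence, provided that $e$ is found as follows: walk from the root along the boundary of its face, and stop when about to follow an edge forwards. This proves the formula for all directed graphs and all rooted map structures (Theorem \ref{th:main}). It needs neither admissible cycles, nor confluence, nor cones. The only other algebraic input is a telescoping sum, which we take from \cite{BF} and prove again. Following the tour from the root in an induction is an idea of Bernardi \cite{Be}, who used it with deletion and contraction.

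\subsubsection{Factorization along a chain}
The numerator is multiplicative when graphs are glued along a chain (Theorem \ref{th:chain}). To see this, we choose the map so that the walk above begins by going down the chain.

\subsection{Outline of the paper}
Section \ref{sec:graphs} fixes notation and computes the telescoping sum, and Section \ref{sec:transf} gives the inductive relation. The spanning tree formula is proved in Section \ref{sec:formula}, and the factorization in Section \ref{sec:chain}.

\section{Graphs and their rational functions}\label{sec:graphs}

\subsection{Notation}
A graph has at least one vertex. It may be disconnected and may have multiple edges. We exclude loops, since a loop has $X_e=0$ and would reduce our formulas for $N$ to $0=0$.

A \emph{chain} is a directed path with distinct vertices, and a \emph{circuit} is a directed cycle. The words \emph{cycle}, \emph{tree} and \emph{connected} disregard orientations. A graph containing a circuit has no linear extension, so its numerator is $0$. The graph with one vertex has numerator $1$. We write $G-v$ for $G$ without the vertex $v$ and its edges.

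\subsection{Removing a vertex}

\begin{Lem}[{\cite[Section 3]{BF}}]\label{lem:prune}
Let $v$ be a vertex of a graph $G$ with at least two vertices.
\begin{enumerate}
\item[(a)] If $v$ lies on no edge, then $N(G)=0$.
\item[(b)] If $v$ is the origin of an edge $e$ and lies on no other edge, then $N(G)=N(G-v)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $w=w_1\cdots w_m\in\ext(G-v)$. Put $u_i=1/(x_v-x_{w_i})$ for $1\le i\le m$, and $u_0=u_{m+1}=0$. Inserting $v$ as the $i$-th letter multiplies $\psi_w$ by $u_i-u_{i-1}$. This is clear for $i=1$ and $i=m+1$, and otherwise it is the identity
\[
\frac{x_{w_{i-1}}-x_{w_i}}{(x_{w_{i-1}}-x_v)(x_v-x_{w_i})}=u_i-u_{i-1}.
\]
In case (a), all positions give linear extensions of $G$, and the factors add up to $0$. In case (b), with $w_j=\omega(e)$, the allowed positions are $1,\dots,j$, and the factors add up to $u_j=1/X_e$. Now sum over $w$.
\end{proof}

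\section{The inductive relation}\label{sec:transf}

\subsection{Deleting or reversing an edge}

\begin{Lem}\label{lem:reverse}
For every edge $e$ of $G$, we have $N(G)=X_e\,N(G\setminus e)+N(G^e)$.
\end{Lem}

\begin{proof}
The set $\ext(G\setminus e)$ is the disjoint union of $\ext(G)$ and $\ext(G^e)$, so $\Psi(G)=\Psi(G\setminus e)-\Psi(G^e)$. Multiply by $\prod_{f\in E_G}X_f$, and note that reversing $e$ changes the sign of this product.
\end{proof}

\subsection{The relation on cycles}
Let $\varphi(G)$ be the formal sum of the words in $\ext(G)$. The next proof is a condensed form of those in \cite[Section 4]{BF} and \cite{Fe2}.

\begin{Th}\label{th:cycle}
Go round a cycle of $G$ in one direction, and let $C^+$ be the set of edges followed forwards. Then
\[
\sum_{D\subseteq C^+}(-1)^{|D|}\varphi(G\setminus D)=0 .
\]
\end{Th}

\begin{proof}
Given a word $w$ listing the vertices, let $y_e$ be $1$ if $\alpha(e)$ precedes $\omega(e)$ in $w$, and $0$ otherwise. The coefficient of $w$ in the sum is $\prod_{e\notin C^+}y_e\prod_{e\in C^+}(y_e-1)$. It vanishes unless $w$ is a linear extension of the graph obtained by reversing all edges of $C^+$, and that graph contains a circuit.
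\end{proof}

\section{The spanning tree formula}\label{sec:formula}

\subsection{Rooted maps and good trees}
Each edge $e$ consists of two \emph{darts}: its \emph{tail}, at $\alpha(e)$, and its \emph{head}, at $\omega(e)$. If $h$ is one of them, $\bar h$ denotes the other.

\begin{Def}
A \emph{rooted map} $M$ on $G$ consists of an extra dart $h_0$, placed at some vertex $\star$ and belonging to no edge, and a cyclic order on the darts at each vertex. We write $\sigma(h)$ for the dart that follows $h$ around its vertex.

The \emph{tour} of a spanning tree $T$ starts at $h_0$. From a dart $h$ it moves to $\sigma(\bar h)$ if $h$ belongs to an edge of $T$, and to $\sigma(h)$ otherwise. It lists every dart once before returning to $h_0$ \cite{Be}.

An edge is \emph{bad} for $T$ if it lies outside $T$ and the tour lists its head before its tail. The tree $T$ is \emph{good} if no edge is bad for it.
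\end{Def}

The maps $M\setminus e$, $M^e$ and $M-v$ (for $v\ne\star$) inherit the root and the cyclic orders of $M$. Tours do not depend on orientations, so they are the same in $M$ and in $M^e$.

\begin{Lem}\label{lem:erase}
Delete an edge outside $T$, or delete a vertex $v\neq\star$ of valence $1$ together with its edge. The effect on the tour of $T$ is to erase the two darts of that edge. In particular, a remaining edge is bad after the deletion if and only if it was bad before.
\end{Lem}

\begin{proof}
At a dart $h$ of an edge outside $T$, the tour reads $h,\sigma(h)$. At a dart $h$ leading to $v$, it reads $h,\bar h,\sigma(h)$. In both cases it continues around the vertex of $h$ as if the edge were absent.
\end{proof}

\subsection{The descent of a map}
Put $h_1=\sigma(h_0)$. As long as $h_i$ is a head, call its edge $e_i$ and put $h_{i+1}=\sigma(\bar h_i)$. With the convention $\bar h_0=h_0$, the map $h\mapsto\sigma(\bar h)$ is a permutation. So no dart is repeated before a return to $h_0$, which is not a head. The process therefore gives distinct edges $e_1,\dots,e_k$, with $0\le k\le|E_G|$, and stops at a dart $h_{k+1}$ that is not a head.

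We call $(e_1,\dots,e_k)$ the \emph{descent} of $M$. Setting $v_0=\star$ and $v_i=\alpha(e_i)$, we see that $h_{i+1}$ lies at $v_i$, so the descent is a directed walk
\[
v_0\xleftarrow{\;e_1\;}v_1\xleftarrow{\;e_2\;}\cdots\xleftarrow{\;e_k\;}v_k .
\]

\begin{Lem}\label{lem:descent}
If none of $e_1,\dots,e_k$ is bad for $T$, then $T$ contains them all, and its tour begins with $h_0,\dots,h_k$ and then moves to $h_{k+1}$.
\end{Lem}

\begin{proof}
The first move is from $h_0$ to $h_1$. Suppose that the tour begins with $h_0,\dots,h_i$, where $1\le i\le k$. It has listed no tail so far, so it meets $e_i$ first at its head. As $e_i$ is not bad, it belongs to $T$, and the next dart is $h_{i+1}$.
\end{proof}

\subsection{The formula and its proof}

\begin{Th}\label{th:main}
For every graph $G$ and every rooted map $M$ on $G$,
\[
N(G)=\sum_{\substack{T\text{ good spanning}\\ \text{tree of }M}}\ \prod_{e\in E_G\setminus T}X_e .
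\]
\end{Th}

\begin{proof}
Call the right-hand side $S(M)$. We use induction on $|E_G|$ and, for fixed $|E_G|$, downward induction on the length $k\le|E_G|$ of the descent.

If $v_0,\dots,v_k$ are not distinct, the descent contains a circuit. Then $N(G)=0$, and by Lemma \ref{lem:descent} there is no good tree. So assume that they are distinct. The dart $h=h_{k+1}$ lies at $v_k$ and is not a head, which leaves three cases.

\smallskip
\emph{Case 1: $h=h_0$.} Then $v_k=\star$, so $k=0$ and $\sigma(h_0)=h_0$. Thus $\star$ lies on no edge. If it is the only vertex, both sides are $1$. Otherwise there is no spanning tree, and $N(G)=0$ by Lemma \ref{lem:prune}(a).

\smallskip
\emph{Case 2: $k\geq1$ and $h$ is the tail of $e_k$.} Then $h=\sigma(\bar h_k)=\sigma(h)$, so $e_k$ is the only edge at $v_k$, and every spanning tree contains it. Lemma \ref{lem:prune}(b), the induction hypothesis and Lemma \ref{lem:erase} give, in turn,
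\[
N(G)=N(G-v_k)=S(M-v_k)=S(M).
\]

\emph{Case 3: $h$ is any other tail.} Its edge $e$ has origin $v_k$, so $e$ is none of $e_1,\dots,e_k$. Let $\mathcal A$ be the set of spanning trees of $G$ for which no edge other than $e$ is bad. This set is the same for $M$ and for $M^e$. By Lemma \ref{lem:descent}, the tour of each $T\in\mathcal A$ meets $e$ first at $h$, which is a tail in $M$ and a head in $M^e$. Consequently:
\begin{itemize}
\item the good trees of $M$ are all the trees of $\mathcal A$;
\item the good trees of $M^e$ are the trees of $\mathcal A$ that contain $e$;
\item the good trees of $M\setminus e$ are the trees of $\mathcal A$ that avoid $e$, by Lemma \ref{lem:erase}.
\end{itemize}
Hence
\[
S(M)=X_e\,S(M\setminus e)+S(M^e).
\]
The map $M\setminus e$ has fewer edges than $M$. The map $M^e$ has as many edges and a longer descent, because $h_1,\dots,h_{k+1}$ are all heads in it. The induction hypothesis applies to both, and Lemma \ref{lem:reverse} gives $S(M)=N(G)$.
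\end{proof}

In particular, $N(G)$ is a polynomial, it vanishes when $G$ is disconnected, and it equals $1$ when $G$ is a tree. None of these facts was assumed in the proof.

\begin{example}
Let $G$ have the edges $1\to3$, $1\to4$, $2\to3$ and $2\to4$. Put the root at $3$, just before the head of $1\to3$. The descent is $3\leftarrow1$ and stops at the tail of $1\to4$. Deleting this edge leaves a tree, which contributes $x_1-x_4$. Reversing it extends the descent to $3\leftarrow1\leftarrow4\leftarrow2$, which stops at the tail of $2\to3$. Deleting that edge contributes $x_2-x_3$, and reversing it closes a circuit. So $N(G)=x_1+x_2-x_3-x_4$.
\end{example}

\section{Factorization along a chain}\label{sec:chain}

In \cite[Section 7]{BF}, the graph $G$ is the Hasse diagram of a connected poset and $c$ is a chain of $G$. A \emph{region} is the subgraph induced by the vertices of $c$ together with one component of the graph left when these vertices are removed. In a Hasse diagram, the only edges between vertices of $c$ are those of $c$. The regions therefore satisfy the hypothesis of the following statement.

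\begin{Th}\label{th:chain}
Let $G$ be the union of subgraphs $G_1,\dots,G_r$ that all contain a chain $c$, and suppose that any two of them share only the vertices and edges of $c$. Then
\[
N(G)=\prod_{j=1}^rN(G_j).
\]
\end{Th}

\begin{proof}
Let $c_1,\dots,c_m$ be the edges of $c$, listed backwards from its last vertex. Choose a map $M$ rooted at that vertex, in which the head of $c_1$ immediately follows $h_0$ and the head of $c_{i+1}$ immediately follows the tail of $c_i$. Let $M_j$ be the map that it induces on $G_j$. The descents of $M$ and of each $M_j$ begin with $c_1,\dots,c_m$. By Lemma \ref{lem:descent}, all their good trees contain $c$.

Once $c$ is contracted to a point, the graphs $G_j$ meet only at that point. Hence $T\mapsto(T_1,\dots,T_r)$, with $T_j=T\cap G_j$, is a bijection from the spanning trees of $G$ containing $c$ to the tuples of spanning trees of the $G_j$ containing $c$.

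We can pass from $(M,T)$ to $(M_j,T_j)$ by deleting the edges that lie in neither $T$ nor $G_j$, and then removing the vertices outside $G_j$ one leaf at a time. By Lemma \ref{lem:erase}, an edge of $G_j$ is bad for $T$ exactly when it is bad for $T_j$. So $T$ is good if and only if every $T_j$ is good. Finally, $E_G\setminus T$ is the disjoint union of the sets $E_{G_j}\setminus T_j$. The sum of Theorem \ref{th:main} for $M$ is thus the product of the sums for the $M_j$.
\end{proof}

\begin{thebibliography}{BFLR}

\bibitem[Be]{Be} O. Bernardi, \emph{A characterization of the Tutte polynomial via combinatorial embeddings}, Ann. Comb. \textbf{12} (2008), 139--153.

\bibitem[BF]{BF} A. Boussicault and V. F\'eray, \emph{Application of graph combinatorics to rational identities of type $A$}, Electron. J. Combin. \textbf{16} (2009), R145. Section numbers refer to arXiv:0811.2562.

\bibitem[BFLR]{BFLR} A. Boussicault, V. F\'eray, A. Lascoux and V. Reiner, \emph{Linear extension sums as valuations on cones}, J. Algebraic Combin. \textbf{35} (2012), 573--610.

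\bibitem[Fe1]{Fe1} V. F\'eray, \emph{Combinatorial interpretation and positivity of Kerov's character polynomials}, J. Algebraic Combin. \textbf{29} (2009), 473--507.

\bibitem[Fe2]{Fe2} V. F\'eray, \emph{Cyclic inclusion-exclusion}, arXiv:1410.1772.

\bibitem[Gr]{Gr} C. Greene, \emph{A rational-function identity related to the Murnaghan--Nakayama formula for the characters of $S_n$}, J. Algebraic Combin. \textbf{1} (1992), 235--255.

\bibitem[KT]{KT} T. K\'alm\'an and L. T\'othm\'er\'esz, \emph{Root polytopes and Jaeger-type dissections for directed graphs}, arXiv:2105.00960.

\bibitem[Me]{Me} K. M\'esz\'aros, \emph{Calculating Greene's function via root polytopes and subdivision algebras}, arXiv:1508.01301.

\end{thebibliography}

\end{document}
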